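\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of Yuster's theorem on spanning copies of an orientation in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex orientation $H$ has, on average, $n!/2^{e(H)}$ labeled copies in a random $n$-vertex tournament.
Yuster proved that, for large odd $n$, some regular tournament beats this average by a constant factor, provided that $H$ has bounded degree and
its directed paths of length $2$ outnumber its anti-directed ones by at least $\epsilon n$.
His proof relies on a deep theorem about clique decompositions of dense graphs.
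We give a short, self-contained proof which uses no design theory and consists of one application of Jensen's inequality and a first moment calculation.
It gives the factor $e^{\epsilon}-o(1)$, whatever the bound on the degree.
\end{abstract}

\section{Introduction}

An {\em orientation} $H$ is obtained from a finite simple graph $\hat{H}$ by giving each edge a direction; $(u,v)$ denotes the edge with tail $u$ and head $v$.
We write $e(H)$ for the number of edges, $d^+(v)$ and $d^-(v)$ for the out-degree and in-degree of $v$, and $\Delta(H)$ for the maximum degree of $\hat{H}$.
An orientation of a connected graph is {\em Eulerian} if $d^+(v)=d^-(v)$ for every $v$. An orientation is {\em balanced} if these two degrees never differ by more than $1$.
Orientations of $K_n$ are {\em tournaments}, and the Eulerian ones, which exist only for odd $n$, are called {\em regular}.

Suppose that $H$ and a tournament $G$ both have $n$ vertices. Let $G(H)$ be the number of {\em labeled copies} of $H$ in $G$, that is, of bijections $V(H)\to V(G)$ that
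take directed edges to directed edges. Let $T(H)$ be the largest value of $G(H)$, and let $R(H)$ be its largest value over balanced tournaments $G$.
For odd $n$ these are exactly the regular tournaments.

The averaging argument of Szele \cite{szele} gives $T(H)\ge n!/2^{e(H)}$. For the directed Hamilton path and cycle, Alon \cite{alon} showed that this is tight up to a polynomial factor,
while Adler, Alon and Ross \cite{AAR} improved it by a factor of $e-o(1)$. Wormald \cite{wormald} obtained a factor larger than $2.855$ for infinitely many $n$,
and a recent preprint of Divoux and Wang \cite{DW} shows that the optimal factor tends to $\cosh 1/\cos 1$.

Yuster \cite{yuster} extended the result of \cite{AAR} to a wide class of orientations. Denote the numbers of directed and of anti-directed paths of length $2$ in $H$ by
$$
plus(H)=\sum_{v} d^+(v)d^-(v)\;,\qquad minus(H)=\sum_{v}\left(\binom{d^+(v)}{2}+\binom{d^-(v)}{2}\right).
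$$
He calls $H$ {\em $(\epsilon,k)$-consistent} if $\Delta(H)\le k$ and $plus(H)-minus(H)\ge\epsilon n$.\footnote{The definition in the arXiv version of \cite{yuster} reads $\delta(H)\le k$.
The surrounding text and the proof show that the maximum degree is meant.}
Our purpose is to give a short proof of his main theorem.

\begin{theorem}[Yuster]\label{t:main}
For every $\epsilon>0$ and every positive integer $k$ there are $\delta>0$ and $N$ with the following property.
If $n>N$ is odd and $H$ is an $(\epsilon,k)$-consistent orientation on $n$ vertices, then $R(H)\ge(1+\delta)n!/2^{e(H)}$.
\end{theorem}

Our proof allows $\delta=\epsilon$. With no further estimates, it also gives the following two results of \cite{yuster}.

\begin{corollary}\label{c:main}
Theorem \ref{t:main} remains true for even $n$.
\end{corollary}

\begin{theorem}\label{t:euler}
Fix $k$. If $H$ has $n$ vertices, $\Delta(H)\le k$, and $d^+(v)=d^-(v)$ for every $v$, then $R(H)\ge\left(\exp(e(H)/n)-o(1)\right)n!/2^{e(H)}$.
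\end{theorem}

Two ingredients of the proof come from earlier work. Splitting $K_n$ into small blocks and giving them independent random Eulerian orientations is the idea of \cite{AAR},
where the blocks are triangles and the analysis is a Poisson approximation. Taking blocks of large constant size, and replacing the Poisson approximation by convexity, is the idea of \cite{yuster}.
There almost all blocks are cliques, supplied by the decomposition theorem of Gustavsson \cite{gustavsson} (see also Keevash \cite{keevash}) after a divisibility correction.
Convexity is applied only to the ``typical'' placements of $H$, and a tail estimate is needed to show that discarding the others hardly changes the relevant averages.

We make two changes. First, almost all of our blocks are complete {\em bipartite} graphs. Such a decomposition is obtained just by cutting the vertex set into groups, and
triangles of $H$ no longer need any treatment. Second, we choose uniformly among {\em all} Eulerian orientations of a block. Then every placement of $H$ has positive probability,
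so Jensen's inequality applies to all $n!$ placements and nothing is discarded. After that, linearity of expectation lets us look at one block at a time.
We never need the joint distribution of the parts of $H$ that fall in two or more blocks, which both the Poisson approximation and the tail estimate require.

There is also an analytic approach to such questions. The saddle point method has been used to estimate the probability that a uniformly random regular tournament contains a given digraph;
see Gao, McKay and Wang \cite{GMW} for small digraphs, Wormald \cite{wormald} for Hamilton cycles and disjoint unions of directed paths, and
Isaev, Iyer and McKay \cite{IIM} for a general enumeration formula and its application to Eulerian subdigraphs.
That approach gives asymptotic formulas rather than lower bounds, but it requires delicate estimates of $n$-dimensional integrals. We use none of these results.

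Section 2 contains two lemmas about a single block, and Section 3 proves Theorem \ref{t:main}.
Theorem \ref{t:euler} is deduced in Section 4 and Corollary \ref{c:main} in Section 5.

\section{Lemmata}

Let $B$ be a connected graph with all degrees even, and let $D$ be a uniformly random Eulerian orientation of $B$ (an Euler tour shows that one exists).
If $F$ is an orientation of a subgraph of $B$, its {\em weight} is
$$
w_B(F)=2^{e(F)}\Pr[F\subseteq D]\;.
$$
Reversing all edges preserves the distribution of $D$, so $w_B(F)=1$ whenever $e(F)\le 1$.

The first lemma shows that all the weights we shall meet are positive. Its proof is the standard reversal argument behind cut criteria for orientations, such as
the one of Ford and Fulkerson \cite{FF} for mixed Eulerian graphs.

\begin{lemma}\label{l:extend}
Let $B$ be a complete or complete bipartite graph whose degrees are even and larger than $6k$.
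Then every orientation $F$ of a subgraph of $B$ with $\Delta(F)\le k$ extends to an Eulerian orientation of $B$. In other words, $w_B(F)>0$.
\end{lemma}
\Proof
Take an Eulerian orientation $D$ of $B$ that contains as many edges of $F$ as possible, and suppose that $(u,v)\in F$ but $(v,u)\in D$.
Let $S$ be the set of vertices that can be reached from $u$ by a directed path of $D$ using no edge of $\hat{F}$.
Then $u\in S$. Also $v\notin S$, since otherwise such a path would form a directed cycle with $(v,u)$, and reversing this cycle would improve $D$.

Every edge of $D$ that leaves $S$ belongs to $\hat{F}$, so there are at most $k|S|$ of them.
Equally many edges enter $S$. Hence at most $2k|S|$ edges of $B$ join $S$ to its complement.

On the other hand, a vertex outside $S$ has more than $3k$ in-neighbors in $D$, at most $k$ of them in $S$, so it has more than $2k$ neighbors outside $S$.
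Apply this to $v$ and to one of its neighbors outside $S$. We find that more than $2k$ vertices lie outside $S$, and if $B$ is bipartite, then this holds in each of its two classes.
Thus every vertex of $S$ has more than $2k$ neighbors outside $S$, a contradiction.
\qed

\medskip
The only other weights we need to compute are those of two edges in $K_{t,t}$.

\begin{lemma}\label{l:pairs}
Let $B=K_{t,t}$ with $t$ even, let $s=t-1$, and let $F$ consist of two edges. Then
$$
w_B(F)=\begin{cases}
1+1/s & \text{if $F$ is a directed path,}\\
1-1/s & \text{if $F$ is an anti-directed path,}\\
1+1/s^2 & \text{if the edges are disjoint, with tails in the same class,}\\
1-1/s^2 & \text{if the edges are disjoint, with tails in different classes.}
\end{cases}
$$
\end{lemma}
\Proof
For $x$ in the first class and $y$ in the second, let $a_{xy}=1$ if $(x,y)\in D$ and $a_{xy}=-1$ otherwise.
The entries of this random matrix have mean $0$, its rows and columns sum to $0$, and its distribution is invariant under permutations of the rows and of the columns.
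Let $x'\ne x$ and $y'\ne y$. Multiply each of the sums of row $x$, column $y$ and row $x'$ by $a_{xy}$ and take expectations. This gives
$$
1+s\,\E[a_{xy}a_{xy'}]=0\;,\quad 1+s\,\E[a_{xy}a_{x'y}]=0\;,\quad \E[a_{xy}a_{x'y}]+s\,\E[a_{xy}a_{x'y'}]=0\;.
$$
So two distinct entries $a,a'$ satisfy $\E[aa']=-1/s$ if they share a row or a column, and $\E[aa']=1/s^2$ otherwise.
The event $F\subseteq D$ prescribes values $\sigma,\sigma'\in\{1,-1\}$ for two entries $a,a'$, and therefore
$$
w_B(F)=\E[(1+\sigma a)(1+\sigma'a')]=1+\sigma\sigma'\,\E[aa']\;.
$$
Finally, $\sigma=\sigma'$ exactly when the two tails are in the same class. This holds for an anti-directed path and fails for a directed one.
\qed

\section{Proof of Theorem \ref{t:main}}

For an orientation $H$ on $n$ vertices put $\lambda(H)=(plus(H)-minus(H))/n$.
Theorem \ref{t:main}, with $\delta=\epsilon$, follows from the next statement by taking $\gamma=\epsilon-\ln(1+\epsilon)$.

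\begin{theorem}\label{t:general}
For every $\gamma>0$ and every positive integer $k$ there is an $N$ such that, if $n>N$ is odd and $H$ is an orientation on $n$ vertices with $\Delta(H)\le k$, then
$R(H)\ge e^{\lambda(H)-\gamma}\,n!/2^{e(H)}$.
\end{theorem}
\Proof
Fix an even $t>6k$ such that $s=t-1$ satisfies $k^2/s\le\gamma/2$. The constants in our $O(\cdot)$ terms depend only on $k$ and $t$.

\medskip\noindent
{\em The tournament.}
Since $n-1$ is even, we can partition $\{1,\ldots,n-1\}$ into sets $V_1,\ldots,V_m$ of even size, with $|V_i|=t$ for $i<m$ and $t\le|V_m|<2t$.
The edges of $K_n$ are partitioned into the following {\em blocks}: the complete bipartite graph between $V_i$ and $V_j$ for each $i<j$, and the complete graph on $V_i\cup\{n\}$ for each $i$.
Every block has fewer than $3t$ vertices, and its degrees are even and at least $t$.
Call the bipartite blocks with $i<j<m$ the {\em main} blocks. They are copies of $K_{t,t}$, and their number is
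$$
M=\binom{m-1}{2}=\frac{n^2}{2t^2}+O(n)\;.
$$
There are only $O(n)$ other blocks. Give each block, independently, a uniformly random Eulerian orientation. The result is a random regular tournament $G$.

\medskip\noindent
{\em Jensen's inequality.}
Let $\pi:V(H)\to\{1,\ldots,n\}$ be a uniformly random bijection. For a block $B$, let $H_B$ consist of the directed edges of $\pi(H)$ that lie in $B$, and put $X_B=\ln w_B(H_B)$.
By Lemma \ref{l:extend}, $X_B$ is finite for every $\pi$. As the blocks have bounded size, it follows that $X_B=O(1)$.
For a fixed $\pi$, independence shows that $G$ contains $\pi(H)$ with probability $2^{-e(H)}\prod_B w_B(H_B)$. Hence, by the convexity of the exponential function,
\begin{equation}\label{e:jensen}
R(H)\;\ge\;\E_G[G(H)]\;=\;\frac{n!}{2^{e(H)}}\,\E_\pi\Big[\exp\Big(\sum_B X_B\Big)\Big]\;\ge\;\frac{n!}{2^{e(H)}}\exp\Big(\sum_B\E_\pi[X_B]\Big)\;.
\end{equation}
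From now on $\pi$ is the only random object, and we have to show that $\sum_B\E[X_B]\ge\lambda(H)-\gamma$.

\medskip\noindent
{\em Reduction to pairs of edges.}
Write $(n)_r=n(n-1)\cdots(n-r+1)$. A given forest in $K_n$ with $j\le3$ edges lies in $\pi(\hat{H})$ with probability $O(n^{-j})$.
Indeed, if it has $c$ components, then there are $(n)_{c+j}$ equally likely choices for the preimages of its vertices, and at most $n^ck^j$ of them embed it in $\hat{H}$.
Any two edges form a forest, and so do any three edges of a bipartite graph. Therefore
$$
\Pr[e(H_B)\ge2]=O(n^{-2})\ \text{ for every $B$},\qquad \Pr[e(H_B)\ge3]=O(n^{-3})\ \text{ for main $B$}.
$$
Since $X_B=0$ when $e(H_B)\le1$, the first bound shows that the blocks that are not main contribute $O(1/n)$ to $\sum_B\E[X_B]$.
For a main block $B$, let $Y_B$ be the sum of $\ln w_B(F)$ over all two-edge subsets $F$ of $H_B$.
Then $Y_B=O(1)$, and $X_B=Y_B$ when $e(H_B)\le2$, so the second bound gives $\E[X_B]=\E[Y_B]+O(n^{-3})$. Altogether,
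\begin{equation}\label{e:pairs}
\sum_B\E[X_B]=\sum_{B\ \mathrm{main}}\E[Y_B]+O(1/n)\;.
\end{equation}

\medskip\noindent
{\em The contribution of the pairs.}
There are $plus(H)+minus(H)\le k^2n/2$ paths of length $2$ in $H$. To place one in a given main block, we have $2t$ choices for its middle vertex and then $ts$ for its ends.
So it falls inside some main block with probability
$$
M\cdot\frac{2t^2s}{(n)_3}=\frac{s}{n}+O(n^{-2})\;.
$$
Let $q\le e(H)^2/2\le k^2n^2/8$ be the number of pairs of disjoint edges of $H$. Such a pair falls inside some main block, with its tails in the same class, with probability
$$
M\cdot\frac{2(ts)^2}{(n)_4}=\frac{s^2}{n^2}+O(n^{-3})\;,
$$
and the probability is the same for tails in different classes.
We insert the weights from Lemma \ref{l:pairs} into (\ref{e:pairs}), and use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, to obtain
\begin{align*}
\sum_B\E[X_B]&=plus(H)\,\frac{s}{n}\ln\Big(1+\frac1s\Big)+minus(H)\,\frac{s}{n}\ln\Big(1-\frac1s\Big)\\
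&\qquad+q\,\frac{s^2}{n^2}\left(\ln\Big(1+\frac1{s^2}\Big)+\ln\Big(1-\frac1{s^2}\Big)\right)+O(1/n)\\
&\ge\lambda(H)-\frac{plus(H)+minus(H)}{sn}-\frac{2q}{s^2n^2}-O(1/n)\\
&\ge\lambda(H)-\frac{k^2}{s}-O(1/n)\;.
\end{align*}
This is at least $\lambda(H)-\gamma$ once $n$ is large in terms of $k$ and $\gamma$, and (\ref{e:jensen}) completes the proof.
\qed

\section{Balanced and Eulerian orientations}

Expanding the binomial coefficients in the definition of $minus(H)$ gives
\begin{equation}\label{e:lambda}
plus(H)-minus(H)=e(H)-\frac12\sum_v\left(d^+(v)-d^-(v)\right)^2\;.
\end{equation}
In particular, a balanced orientation with $\Delta(H)\le k$ and at least $(1/2+\epsilon)n$ edges is $(\epsilon,k)$-consistent, so Theorem \ref{t:main} applies to it.

\medskip\noindent
{\bf Proof of Theorem \ref{t:euler}.}
By (\ref{e:lambda}) we have $\lambda(H)=e(H)/n\le k/2$. Now apply Theorem \ref{t:general} or, if $n$ is even, its extension in the next section.
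\qed

\section{Concluding remarks}

{\bf Proof of Corollary \ref{c:main}.}
We show that Theorem \ref{t:general} also holds for even $n$. Let $H'$ be $H$ with an added isolated vertex, and let $G$ be a regular tournament on $n+1$ vertices with $G(H')=R(H')$.
Each $G-v$ is a balanced tournament. Sorting the copies of $H'$ by the image of the new vertex, we get
$$
R(H')=\sum_{v\in V(G)}(G-v)(H)\le(n+1)R(H)\;.
$$
As $\lambda(H')=\lambda(H)+O(1/n)$, it suffices to apply Theorem \ref{t:general} to $H'$ with $\gamma/2$ in place of $\gamma$.
\qed

\medskip
For Hamilton cycles and disjoint unions of directed paths, $e^{\lambda(H)}$ is exactly the asymptotic factor that Wormald \cite{wormald} found for the uniformly random regular tournament.
In these cases, then, our product of small blocks does as well as the uniform distribution.
By \cite{wormald,DW}, this factor is not the best possible for the Hamilton cycle. The present method gives no upper bound on $T(H)$ or $R(H)$.

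\end{document}
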